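\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\Gin}{\Gamma^{in}}
\newcommand{\Gout}{\Gamma^{out}}
\begin{document}

\title{Global solution and relaxation law of the dynamically screened
electron Boltzmann equation in doped polar semiconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper proves that the electron Boltzmann equation screened by the
nonequilibrium total dielectric function can be solved for all times,
arbitrarily far from equilibrium, when the distribution is isotropic. The
equation keeps the true Coulomb interaction, Pauli blocking, the Lindhard
function of the evolving distribution, and damped polar phonons. The coupled
modes are assumed to be neither sharp nor in equilibrium. Every isotropic
initial distribution bounded by a constant times $(1+E)^{-s}$, with $s>5/2$,
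has a global solution. Its scattering rates may be infinite initially, but
they are finite at every later time. The solution is unique if the initial
distribution lies above some Maxwellian, however dilute or cold. The excess
free energy decays at least as fast as $(t\ln t)^{-(2s-5)/3}$, and this is its
exact order when the initial tail is comparable to $E^{-s}$. No smallness
condition is placed on the doping, the polar coupling, or the initial
disturbance. The proof rests on sum rules for the inverse dielectric function
which hold uniformly over nonequilibrium states.
\end{abstract}
\maketitle

\section{Introduction}

Carriers in a doped polar semiconductor scatter from charge fluctuations of
mixed plasmon and phonon character. Sanborn~\cite{SAN} expressed the Born rate
for this process through the total dielectric function $\epsilon_T$ of the
nonequilibrium system and an unknown occupation function for its excitations.
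Within the random-phase approximation (RPA), that work closed the Boltzmann
equation by using a steady-state balance for weakly damped plasmons,
equilibrium phonons without anharmonic damping, and a plasmon-pole model. The
intended use was linear response, where the screening can be evaluated in
equilibrium. Hauber and Fahy~\cite{HF} later included anharmonic decay and
nonequilibrium mode populations, and Macheda and Sohier~\cite{MS} extended
their approach to two-dimensional materials. Both treatments are numerical and
are linearized about equilibrium.

Far from equilibrium it is not evident that the method defines a time
evolution at all. The rates contain $|\epsilon_T|^{-2}$, and $\epsilon_T$
depends on the unknown distribution. Nonthermal distributions support almost
undamped acoustic plasmons~\cite{SBK}, at which $\epsilon_T$ nearly vanishes.
An example given below shows that a Fermi sea with one photoexcited shell has
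an {\em infinite} scattering rate, even when the phonons are damped.

The same difficulty limits the theory of the Lenard-Balescu equation~\cite{LB},
which describes a dynamically screened gas without a lattice.
Strain~\cite{STRAIN} treated the linearized classical Coulomb case. For smooth
potentials, Duerinckx and Winter~\cite{DW} obtained global solutions near a
Maxwellian and short-time solutions for other stable data. Jung and
Nguyen~\cite{JN} extended the first of these results to a periodic box. Le
Bihan~\cite{LEB} proved the quantum analogues, for regular potentials and
Boltzmann statistics. Existence theorems for electron-phonon scattering and
for fermion collisions~\cite{MAJ,DOL} take the scattering kernel as given.
None of these results gives global solutions far from equilibrium with
self-consistent screening, and none of the nonlinear screened results admits
the Coulomb potential or Pauli blocking.

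This paper gives such a result for isotropic carriers in a polar lattice,
which is the setting of hot-electron cooling. It also determines the order of
the relaxation at long times. The idea is to control the resonances of
$1/\epsilon_T$ through their total weight, which is fixed by causality, and
not through their height. This bounds the high-energy tail without any
knowledge of how sharp the resonances are. It also shows that if the
occupation falls to a small level $m$, the scattering rate grows at most as
$m^{-1/2}$. The loss from such states is then of order $m^{1/2}$, while the
lattice refills them at a rate independent of $m$. Collisions therefore remove
the depleted regions responsible for the singularity.

Section II gives the closed form of the inelastic rate and derives the bounds
on it. Section III states the main theorem and proves it from these bounds.
Section IV discusses its scope.

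\section{Inelastic scattering rate}

\subsection{Electrons in a lossy polar lattice}

Take units with $\hbar=2m^*=k_B=1$, so that $E=k^2$, and let
$v_q=4\pi e^2/q^2$. The undoped crystal has a causal dielectric function
$\epsilon_L(\omega)=\epsilon_L(-\omega)^*$. It is analytic in the upper half
plane, continuous up to the real axis, and tends to $\epsilon_\infty>0$ at
infinity. The only further assumption is that, for some $c_L,C_L>0$,
\begin{equation}
\frac{c_L\,\omega}{(1+\omega)^4}\le \IM\epsilon_L(\omega)\le
\frac{C_L\,\omega}{(1+\omega)^4},\qquad \omega>0. \label{loss}
\end{equation}
This covers any finite sum of damped oscillators,
$\epsilon_L=\epsilon_\infty+\sum_j s_j/(\omega_j^2-\omega^2-i\gamma_j\omega)$,
with arbitrary positive $s_j$, $\omega_j$, and $\gamma_j$. In the RPA,
$\epsilon_T=\epsilon_L+\epsilon_e$, where
\begin{equation}
\epsilon_e({\bf q},\omega)=-2v_q\int\frac{d^3p}{(2\pi)^3}\,
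\frac{f({\bf p})-f({\bf p+q})}{\omega+E_{p}-E_{\bf p+q}+i0}.
\end{equation}

The fluctuating potential is $v_q/\epsilon_T$ times the sum of two
uncorrelated sources. One is the density fluctuation of independent electrons
with occupations $f$. The other is the Langevin polarization charge of the
lattice. Its spectrum is set by the bath that damps the optical phonons, which
is held at inverse temperature $\beta$. The two spectra are $2\sigma/v_q$ and
$2\lambda/v_q$, with
\begin{align}
\sigma({\bf q},\omega)&=2\pi v_q\int\frac{d^3p}{(2\pi)^3}\,
f({\bf p})[1-f({\bf p+q})]\,\delta(\omega+E_p-E_{\bf p+q}),\\
\lambda(\omega)&=\frac{\IM\epsilon_L(\omega)}{1-e^{-\beta\omega}}.
\end{align}
If $\epsilon_T$ has no zeros in the closed upper half plane, there are no free
oscillations to add to this driven solution. The Born rate for an electron to
lose momentum ${\bf q}$ and energy $\omega$, in unit volume, is then
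\begin{equation}
W^{inel}=2v_q\,S({\bf q},\omega),\qquad
S=\frac{\sigma+\lambda}{|\epsilon_T|^2}. \label{W}
\end{equation}
For $\omega>0$ one has $S({\bf q},\omega)=(N+1)A$ and
$S(-{\bf q},-\omega)=NA$, where
\begin{equation}
A=-\IM\frac1{\epsilon_T},\qquad
N=\frac{\sigma(-{\bf q},-\omega)+\lambda(-\omega)}
{\IM\epsilon_T({\bf q},\omega)}. \label{N}
\end{equation}
Thus (\ref{W}) is the rate of Ref.~\cite{SAN}, with its unknown occupation $N$
determined at every frequency. This way of closing the RPA is standard in
nonequilibrium theory~\cite{KB,WP}, and no novelty is claimed for it. The
Born, RPA, and Markov approximations define the model. No further
approximation is made below.

\subsection{Isotropic distributions}

Let $f=f(E)$ with $0\le f\le1$. Put $\kappa=e^2/2$, $a=\omega/2q$, and
$E_\pm=(a\pm q/2)^2$, so that $E_+-E_-=\omega$. The angular integrals give
\begin{equation}
\IM\epsilon_e=\frac{\kappa}{q^3}\int_{E_-}^{E_+}f\,dE,\qquad
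\sigma=\frac{\kappa}{q^3}\int_{E_-}^{\infty}f(E)[1-f(E+\omega)]\,dE.
\label{iso}
\end{equation}
Elastic scattering does not change an isotropic distribution. The field-free
Boltzmann equation is therefore
\begin{align}
\partial_tf&=\Gin(1-f)-\Gout f, \label{BE}\\
\Gout(E)&=\frac{e^2}{\pi k}\iint_{{\cal D}_k}S(q,\omega)[1-f(E-\omega)]\,
\frac{dq}{q}\,d\omega,\nonumber\\
\Gin(E)&=\frac{e^2}{\pi k}\iint_{{\cal D}_k}S(q,-\omega)f(E-\omega)\,
\frac{dq}{q}\,d\omega,\nonumber
\end{align}
with ${\cal D}_k=\{q>0,\ |\omega+q^2|\le2kq\}$. Equivalent descriptions of
${\cal D}_k$ are $E_+\le E$ and $|k-k'|\le q\le k+k'$, where
$k'=\sqrt{E-\omega}$.

Fix $s>5/2$, which is the condition for a tail $E^{-s}$ to have finite energy.
Define
\begin{equation}
w(E)=(1+E)^{-s},\quad \|f\|=\sup_{E>0}\frac{|f|}{w},\quad
n=\int f\sqrt E\,dE,\quad {\cal E}=\int(1+E)^{3/2}f\,dE.
\end{equation}
The carrier density is $n/2\pi^2$. All distributions considered have
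$\|f\|<\infty$. The notation $X\lesssim Y$ means $X\le CY$. A constant is
called {\em basic} if it depends only on $e$, $\beta$, $\epsilon_L$, $s$, a
positive lower bound for $n$, and an upper bound for ${\cal E}$.

With $G(p)=2pf(p^2)$ for real $p$, the Kramers-Kronig relation and
(\ref{iso}) give
\begin{equation}
\epsilon_e=\frac{\kappa K(a)}{q^2},\qquad
K(a)=\frac1q\int_{a-q/2}^{a+q/2}K_0(p)\,dp,\qquad
K_0(a)=\frac1\pi\int\frac{G(p)\,dp}{p-a-i0}. \label{K}
\end{equation}
The Hilbert transform is an isometry of $L^2$, so
$\int|K_0|^2da=8\int f^2\sqrt E\,dE$. Hence $K$ is continuous in the closed
upper half plane and vanishes at infinity. By the Schwarz inequality,
\begin{equation}
|\epsilon_e(q,\omega)|\lesssim q^{-5/2}\Bigl(\int f^2\sqrt E\,dE\Bigr)^{1/2}.
\label{L2}
\end{equation}
Since $|\epsilon_L|$ is bounded above and below, there is a basic $q_0\ge1$
such that, with basic constants,
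\begin{equation}
|\epsilon_T|\lesssim1+q^{-5/2}\ \ \hbox{for all }q,\qquad
|\epsilon_T|\gtrsim1\ \ \hbox{for }q\ge q_0. \label{largeq}
\end{equation}

\subsection{Sum rules}

All constants in this subsection are basic. By (\ref{loss}) and (\ref{iso}),
$\IM\epsilon_T>0$ for $\omega>0$, even if the population is inverted. The
representation
\[
\epsilon_T(q,z)=\epsilon_\infty+\frac2\pi\int_0^\infty
\frac{\omega\IM\epsilon_T(q,\omega)}{\omega^2-z^2}\,d\omega
\]
shows that $\epsilon_T(q,0)>0$ and that $\IM[z\epsilon_T(q,z)]>0$ for
$\IM z>0$. So $\epsilon_T$ has no zeros in the closed upper half plane. This
is the familiar stability of isotropic distributions in three
dimensions~\cite{PEN}. It implies
\begin{equation}
\frac1{\epsilon_T(q,i\xi)}=\frac1{\epsilon_\infty}
-\frac2\pi\int_0^\infty\frac{\omega A\,d\omega}{\omega^2+\xi^2}. \label{KK}
\end{equation}

In (\ref{iso}), the shell of energy $k^2$ contributes uniformly on the
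interval $|2kq-q^2|<\omega<2kq+q^2$. Therefore
\[
\frac2\pi\int_0^\infty\omega\IM\epsilon_e\,d\omega=\frac{8\kappa n}{\pi}
\equiv\omega_p^2,\qquad
\int_0^\infty\omega^3\IM\epsilon_e\,d\omega\lesssim q^2+q^4 .
\]
Jensen's inequality for the measure $\omega\IM\epsilon_e\,d\omega$ then gives
\begin{equation}
\epsilon_e(q,i\xi)\gtrsim(\xi^2+q^2+q^4)^{-1}. \label{jensen}
\end{equation}

The limits $\xi\to0$ and $\xi\to\infty$ of (\ref{KK}) are the usual sum
rules~\cite{MAHAN}, $\int_0^\infty A\,d\omega/\omega\le\pi/2\epsilon_\infty$
and $\int_0^\infty\omega A\,d\omega=
\epsilon_\infty^{-2}\int_0^\infty\omega\IM\epsilon_T\,d\omega$. Thus
\begin{equation}
\int_0^\infty(\omega^{-1}+1+\omega)A\,d\omega\lesssim1. \label{sum1}
\end{equation}
Subtracting from (\ref{KK}) its value at $\xi=0$ gives
$\int_0^\xi A\,d\omega/\omega\le\pi/\epsilon_T(q,i\xi)$. With (\ref{jensen})
and (\ref{sum1}), this bounds the weight of all low-frequency resonances:
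\begin{equation}
\int_0^\xi A\,\frac{d\omega}{\omega}\lesssim\min(1,\xi^2+q^2). \label{sum2}
\end{equation}

The mean square energy transfer can now be bounded. For $\omega>0$,
\[
\sigma(q,-\omega)\le\frac{\kappa}{q^3}\int_{E_+}^\infty f\,dE
\lesssim q^{-3}(1+E_+)^{-3/2}\lesssim(q+\omega)^{-3}.
\]
By (\ref{N}) and (\ref{loss}),
$\omega N\lesssim1+(1+\omega)^4(q+\omega)^{-3}$, so that
$\omega^2(N+1)\lesssim\omega^2+\omega+(q\omega)^{-1}$. Integrate this against
$A$ over $0<\omega<2kq$. By (\ref{sum1}), the first two terms give at most a
constant times $kq$. By (\ref{sum2}), the third gives at most a constant times
$q^{-1}\min[1,(1+k^2)q^2]$. It follows that
\begin{equation}
\int_0^{2k}\frac{dq}{q}\int_0^{2kq}\omega^2(N+1)A\,d\omega\lesssim1+E.
\label{second}
\end{equation}
Notice that (\ref{second}) needs no lower bound on $f$.

\subsection{Lower bound on the total dielectric function}

In this subsection and the next, suppose that
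\begin{equation}
\|f\|\le Y,\qquad m\,e^{-bE}\le f\le1,\qquad 0<m\le1. \label{class}
\end{equation}
Constants may now depend also on $Y$ and $b$. Given a lower bound for $n$,
they do not depend on $m$. Write
\[
\Lambda=1+|\ln q|,\qquad \rho=q+|\omega|,\qquad \bar q=\min(q,1),\qquad
\eta=1/8.
\]
By symmetry it is enough to consider $a\ge0$.

First let $g$ be any real function with $\|g\|\le1$, form $K$ from $g$, and
take $q\le q_0$. The even function $\phi(a)=\IM K(a)/a$ obeys
\[
|\phi|\lesssim(1+|a|)^{-2s},\qquad
|\phi'|\lesssim(q^{-1}+|a|^{-1})(1+|a|)^{-2s},
\]
by (\ref{iso}) and (\ref{K}). Also
\[
K(a)-K(0)=\frac a\pi\int\frac{\phi(p)\,dp}{p-a-i0},\qquad
a^2K(a)+\frac{2n[g]}\pi=\frac1\pi\int\frac{p^3\phi(p)\,dp}{p-a-i0}.
\]
Split each integral at $|p-a|=a/2$. Estimate the outer part by absolute
values. In the inner part, pair the points $p=a\pm u$ and use
$\int_0^{a/2}\min[1,u(q^{-1}+a^{-1})]\,du/u\lesssim\ln(2+a/q)$. The result is
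\begin{align}
|K(a)-K(0)|&\lesssim a\,[\Lambda+\ln(2/a)], && a\le1, \label{smalla}\\
|a^2K(a)+2n[g]/\pi|&\lesssim a^{-1}+\Lambda a^{3-2s}, && a\ge1.
\label{largea}
\end{align}
Since $|K(0)|\lesssim1$, these estimates and (\ref{L2}) imply, for any $g$,
\begin{equation}
|\epsilon_e[g]|\lesssim\|g\|\,\Lambda\rho^{-2}\quad(q\le q_0),\qquad
|\epsilon_e[g]|\lesssim\|g\|\,q^{-5/2}\quad(q\ge q_0). \label{upper}
\end{equation}
The same argument applies with $q_0$ replaced by any larger fixed number. One
consequence of (\ref{upper}) is
\begin{equation}
d(f,g)\equiv\sup_{q,\omega}
\frac{\bar q^{\,\eta}\,|\epsilon_e[f-g]|}{1+\rho^{-2}}\lesssim\|f-g\|.
\label{dist}
\end{equation}

Now take $f$ as in (\ref{class}) and $q\le q_0$. There are three ranges of
phase velocity.

{\em Slow waves}, $a\le c_1/\Lambda$. By (\ref{jensen}), $K(0)\gtrsim1$. If
$c_1$ is small, then $\RE K(a)\ge K(0)/2$ by (\ref{smalla}), and
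$\RE\epsilon_L>0$ by continuity. Hence $|\epsilon_T|\gtrsim q^{-2}$.

{\em Fast waves}, $a\ge a_*\equiv C_1\Lambda^{1/(2s-3)}$. The ratio
$|\epsilon_L-\omega_p^2/\omega^2|/(1+\omega^{-2})$ is bounded below. Indeed,
it is continuous, never vanishes because $\IM\epsilon_L>0$, and has positive
limits at $\omega=0$ and $\infty$. By (\ref{largea}),
$|\omega^2\epsilon_e+\omega_p^2|$ is as small as desired if $C_1$ is large.
Hence $|\epsilon_T|\gtrsim1+\omega^{-2}$.

{\em Intermediate waves.} Choose $q_1\le1$ so that $q\le c_1/\Lambda$ for all
$q\le q_1$. For $q_1\le q\le q_0$ the intermediate frequencies lie in a
compact subset of $(0,\infty)$, where
$|\epsilon_T|\ge\IM\epsilon_L\gtrsim1$. What remains is the set
\[
Z=\{q\le q_1,\ c_1/\Lambda\le|a|\le a_*\}.
\]
On $Z$ the frequency is bounded and $E_+\lesssim\Lambda^{2/(2s-3)}$. This
exponent is less than one because $s>5/2$, so $e^{-bE_+}\gtrsim q^{\eta/2}$.
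Then (\ref{iso}) gives $\IM\epsilon_e\gtrsim m\omega q^{\eta/2-3}$, and here
$\omega\gtrsim q/\Lambda$.

Together with (\ref{loss}) and (\ref{largeq}), the three cases give
\begin{align}
|\epsilon_T|&\gtrsim1+\rho^{-2} &&\hbox{outside }Z, \label{outZ}\\
|\epsilon_T|&\gtrsim m\,\bar q^{\,\eta}(1+\rho^{-2}) &&\hbox{everywhere},
\label{allZ}\\
|\IM\epsilon_T|&\gtrsim|\omega|(1+mq^{\eta-3})
\ge|\omega|\,m^{1/2}q^{(\eta-3)/2} &&\hbox{on }Z. \label{inZ}
\end{align}
The last bound is the geometric mean of the lattice and Landau dampings.

\subsection{Total scattering rates}

Put $\Sigma(q,\omega)=q^{-3}(1+E_-)^{1-s}+\lambda(\omega)$. Then
$\sigma+\lambda\lesssim\Sigma$, and
$|\sigma[f]-\sigma[g]|\lesssim\|f-g\|\Sigma$ if $f$ and $g$ both satisfy
(\ref{class}). For a weight $X(q,\omega)\ge0$ even in $\omega$, define
\[
I[X]=\sup_k\frac1k\iint_{{\cal D}_k}X\Bigl[\Sigma(q,\omega)
+\Sigma(q,-\omega)\frac{w(E-\omega)}{w(E)}\Bigr]\frac{dq}{q}\,d\omega .
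\]
The two estimates needed are
\begin{equation}
I[X_0]\lesssim1\ \ \hbox{for}\ \ X_0=\bar q^{\,-4\eta}(1+\rho^{-2})^{-2},
\qquad I[\,|\epsilon_T|^{-2}]\lesssim m^{-1/2}. \label{I}
\end{equation}

To prove the first, note that at fixed $q$ the frequency interval in
${\cal D}_k$ has length $4kq$. For $q\le1$ one has
$q^{-3}(1+E_-)^{1-s}\lesssim\rho^{-3}$. Hence
$X_0\Sigma\lesssim q^{-4\eta}$, which is integrable. For $q\ge1$ one has
$X_0\Sigma\lesssim q^{-3}+(1+|\omega|)^{-3}$. The term $q^{-3}$ is integrable.
The other term contributes $\lesssim k^{-1}\ln(1+4k)$ from $1\le q\le4k$. For
$q>\max(1,4k)$ it is $\lesssim q^{-6}$, since then $|\omega|\ge q^2/2$.

These bounds are even in $\omega$. They therefore cover both terms of $I[X_0]$
wherever $w(E-\omega)\lesssim w(E)$, that is, unless $E\ge16$ and
$\omega>E/2$. For these large transfers, $q\ge k-k'\ge k/4$ and
$E_+\ge\omega$, so
\begin{equation}
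\Sigma(q,-\omega)\lesssim k^{-3}E^{1-s}+e^{-\beta E/2}\lesssim\frac{w(E)}k,
\qquad \int_{k-k'}^{k+k'}\frac{dq}{q}\lesssim\frac{k'}k . \label{far}
\end{equation}
Their contribution is $\lesssim k^{-3}\int w(E')\sqrt{E'}\,dE'\lesssim1$.

For the second estimate in (\ref{I}), the region outside $Z$ is covered by
(\ref{outZ}) and the first estimate. On $Z$ one has
$w(E-\omega)\lesssim w(E)$ and $\Sigma\lesssim q^{-3}$. Writing
$|\epsilon_T|^{-2}=A/\IM\epsilon_T$ and using (\ref{inZ}) gives
\[
\Sigma\,|\epsilon_T|^{-2}\lesssim m^{-1/2}q^{-(3+\eta)/2}\,
\frac{A(q,|\omega|)}{|\omega|}.
\]
By (\ref{sum2}), the frequency integral of the last factor over $Z$ is
$\lesssim q^2(1+a_*^2)\lesssim q^2\Lambda$. A point of $Z$ lies in
${\cal D}_k$ only if $k\ge|a|-q/2\ge c_1/2\Lambda$. The contribution of $Z$ is
thus $\lesssim m^{-1/2}\int_0^1\Lambda^2q^{-(1+\eta)/2}dq$, and (\ref{I})
follows.

By (\ref{allZ}) and (\ref{dist}), the values of $|\epsilon_T|^{-2}$ for $f$
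and $g$ differ by $\lesssim m^{-3}d(f,g)X_0$. Varying the factors in the rates
one at a time now gives the two results of this section:
\begin{align}
\sup\Gout+\|\Gin\|&\lesssim m^{-1/2}, \label{rate}\\
\sup|\Gout_f-\Gout_g|+\|\Gin_f-\Gin_g\|&\lesssim m^{-1/2}\|f-g\|
+\min\{m^{-1/2},\,m^{-3}d(f,g)\}. \label{lip}
\end{align}

Some dependence on $m$ is unavoidable. Take an oscillator lattice, and let
$f=1$ for $E<1$, $f=1/2$ for $4<E<9$, and $f=0$ otherwise. On $1<a<2$ the
function $K_0$ is real and smooth, and it runs from $-\infty$ to $+\infty$.
For every small $q$, therefore, $\RE\epsilon_T$ vanishes at some $a_q$ in a
fixed compact subinterval. For $|a-a_q|\le q^3$ one has
$|\epsilon_T|\lesssim q$ and $\sigma\gtrsim q^{-3}$. Hence
$\Gout(E)\gtrsim k^{-1}\int_0dq/q^2=\infty$ for all $E\ge4$.

\section{Solution of the Boltzmann equation}

A {\em solution} is a curve $f(t)$, continuous in the norm $\|\cdot\|$, with
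$0\le f\le1$ and with $\sup\Gout+\|\Gin\|$ locally integrable on
$[0,\infty)$, which satisfies (\ref{BE}) integrated in time. Let $f_{eq}$ be
the Fermi-Dirac distribution with inverse temperature $\beta$ and the same $n$
as $f$. The excess free energy is proportional to
\begin{equation}
H=\int R(f|f_{eq})\sqrt E\,dE,\qquad
R(f|g)=f\ln\frac fg+(1-f)\ln\frac{1-f}{1-g}.
\end{equation}

\medskip\noindent{\bf Theorem.} {\em Let the lattice be as in Sec.~II A and
let $s>5/2$. Let $f_0(E)$ be measurable, with $0\le f_0\le1$,
$\|f_0\|<\infty$, and $n>0$.

(a) Equation (\ref{BE}) has a solution for all $t\ge0$ with $f(0)=f_0$. It
conserves $n$, and $H$ does not increase. For every $t_1$,
\[
\sup\Gout+\|\Gin\|\le C(t_1)\,t^{-1/2},\qquad 0<t\le t_1.
\]

(b) If $f_0\ge me^{-bE}$ for some $m,b>0$, the solution is unique and its
rates are bounded on $[0,t_1]$.

(c) The solution in (a) satisfies $H(t)\le C\,(t\ln t)^{-(2s-5)/3}$ for
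$t\ge2$.

(d) If also $f_0\ge cE^{-s}$ for all large $E$, with $c>0$, then
$H(t)\ge c'(t\ln t)^{-(2s-5)/3}$ for $t\ge2$, with $c'>0$.}
\medskip

Since $R(f|g)\ge(\sqrt f-\sqrt g)^2$, one has
$\int|f-f_{eq}|\sqrt E\,dE\le2\sqrt{nH}$. Thus (c) also gives convergence of
the distribution itself.

Subsections A to C treat {\em regular} data, meaning
$m_0e^{-2\beta E}\le f_0\le1-m_0$ for some $m_0>0$. Their final estimates do
not depend on $m_0$. Subsection D removes this restriction.

\subsection{Electron-electron and electron-lattice collision terms}

Regular data have a solution for a short time $\tau$. To see this, consider
the continuous curves $g$ on $[0,\tau]$ with $\|g\|\le2\|f_0\|$ and
$\frac12m_0e^{-2\beta E}\le g\le1$. Map $g$ to the solution of the linear
equation $\partial_tf=\Gin_g(1-f)-\Gout_gf$, $f(0)=f_0$. By (\ref{rate}),
$f_0e^{-C\tau}\le f\le1$ and $\|f\|\le\|f_0\|+C\tau$. For small $\tau$ the map
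therefore preserves the set, and by (\ref{lip}) and (\ref{dist}) it is a
contraction. The solution can be continued as long as $\|f\|$ stays bounded
and $\inf fe^{2\beta E}$ stays away from zero. It remains regular, because
$1-f\ge m_0\exp(-\int\sup\Gin dt)$.

For $\omega>0$ write
\[
x(E)=f(E)[1-f(E+\omega)],\qquad y(E)=f(E+\omega)[1-f(E)],\qquad
\Delta\psi(E)=\psi(E+\omega)-\psi(E).
\]
Pairing each transition with its reverse gives, for $|\psi|\lesssim1+E$,
\begin{align}
\int\psi\,\partial_tf\,\sqrt E\,dE&=\frac{e^2}\pi\int_0^\infty\frac{dq}q
\int_0^\infty A\,J\,d\omega, \label{weak}\\
J&=\int_{E_-}^\infty\Delta\psi\,[Nx-(N+1)y]\,dE.\nonumber
\end{align}
The integrals converge absolutely, even with the Pauli factors dropped, by
(\ref{I}) and $s>5/2$. The choice $\psi=1$ shows that $n$ is conserved.

The derivative of $H$ is obtained with $\psi=\ln[f/(1-f)]+\beta E$, which is
admissible for regular $f$. Then $\Delta\psi=\ln(y/x)+\beta\omega$. By
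(\ref{iso}), $\sigma(q,\omega)$ and $\sigma(q,-\omega)$ are $\kappa q^{-3}$
times the integrals of $x$ and $y$ over $E>E_-$. Hence $|\epsilon_T|^2AJ$ is
the sum of an electron-electron part and an electron-lattice part,
\[
-\frac{\kappa}{2q^3}\int_{E_-}^\infty\!\int_{E_-}^\infty(xy'-yx')
\ln\frac{xy'}{yx'}\,dE\,dE'
-\lambda(\omega)\int_{E_-}^\infty(y-e^{-\beta\omega}x)
\ln\frac{y}{e^{-\beta\omega}x}\,dE,
\]
where primes denote values at $E'$. Both parts are nonpositive. Using
$(u-v)\ln(u/v)\ge4(\sqrt u-\sqrt v)^2$ in the second gives
\begin{equation}
-\frac{dH}{dt}\ge D\equiv\frac{4e^2}\pi\int_0^\infty\frac{dq}q\int_0^\infty
\frac{\lambda\,d\omega}{|\epsilon_T|^2}\int_{E_-}^\infty
\bigl(\sqrt y-e^{-\beta\omega/2}\sqrt x\bigr)^2dE. \label{Hthm}
\end{equation}
The convexity inequality $R(f|g)\ge\theta f-ge^\theta$, with
$\theta=\beta E/2$, gives
\begin{equation}
R(f|f_{eq})\ge\tfrac12\beta Ef-Ce^{-\beta E/2}. \label{fenchel}
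\end{equation}
So ${\cal E}$ is bounded in terms of $H(0)$ and $n$. All basic constants are
therefore uniform in time.

\subsection{Existence for all times}

{\em The tail.} The constants in this step are basic. Take
$E\ge E_0=16q_0^2$. In (\ref{BE}) the Pauli factors cancel from the terms
proportional to $N$. Denote the part of those terms with $\omega\le E/2$ by
${\cal L}f$, where
\[
{\cal L}g(E)=\frac{e^2}{\pi k}\iint_{{\cal D}_k,\ \omega\le E/2}
(NA)(q,|\omega|)\,[g(E-\omega)-g(E)]\,\frac{dq}q\,d\omega .
\]
Only two of the remaining terms are positive.

One is spontaneous emission from higher states. It is at most a constant times
\[
\frac{\|f\|\,w(E)}{k}\iint_{{\cal D}_k,\ \omega<0}A(q,|\omega|)\,
\frac{dq}q\,d\omega\lesssim\|f\|\,w(E).
\]
Here (\ref{sum1}) bounds the frequency integral by a constant times
$\min(1,kq)$ for $q\le4k$, and by a constant times $q^{-2}$ for $q>4k$.

The other is the gain by absorption with $\omega>E/2$. There $q\ge q_0$, so
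(\ref{largeq}) and (\ref{far}) give $S(q,-\omega)\lesssim(1+\|f\|)w/k$. The
gain is then $\lesssim(1+\|f\|)\,nw/k^3$. Since $\|f\|\gtrsim n$, the two
estimates yield
\[
\partial_tf\le{\cal L}f+C\|f\|w,\qquad E\ge E_0.
\]

If $(q,\omega)\in{\cal D}_k$ and $\omega>0$, then also
$(q,-\omega)\in{\cal D}_k$. In ${\cal L}w$ such a pair gives the second
difference of $w$, which is $\lesssim\omega^2w/E^2$ for $\omega\le E/2$. The
unpaired points have $\omega<0$ and contribute negatively, because $w$
decreases. By (\ref{second}), ${\cal L}w\le Cw$.

Let $B'=C(B+\|f\|)$ with $B(0)=\max\{\|f_0\|,1/w(E_0)\}$. The function
$u=f-Bw$ is nonpositive at $t=0$, and it is nonpositive for $E\le E_0$ at all
times. For $E>E_0$ it satisfies $\partial_tu\le{\cal L}u$. On any compact time
interval of existence, the total jump rate of ${\cal L}$ has some finite bound
$\nu$, by (\ref{I}). Then $\sup u_+(t)\le\nu\int_0^t\sup u_+\,dt'$, so $u\le0$
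whatever the size of $\nu$. Hence $\|f\|\le B$, and
\begin{equation}
\|f(t)\|\le B(0)\,e^{2Ct}. \label{tail}
\end{equation}

{\em The lower bound.} Since $f\le1$ and ${\cal E}$ is bounded, at least half
of $n$ lies in an interval $[E_1,E_2]$ with basic endpoints and $E_1>0$. In
$\Gin$ keep only the lattice term, the source energies $E'\in[E_1,E_2]$, and
the range $\max(k,k')\le q\le k+k'$. There
\[
|\epsilon_T|\lesssim1,\qquad \int\frac{dq}q\gtrsim\frac{kk'}{1+E},\qquad
\lambda(E'-E)\gtrsim\frac{e^{-\beta E}}{(1+E)^3}.
\]
So $\Gin\ge c\,e^{-2\beta E}$ with a basic $c>0$.

Fix $t_1$, and use (\ref{tail}) to fix $Y$ on $[0,t_1]$. Whenever
$f\ge\frac12me^{-2\beta E}$, equation (\ref{rate}) gives
\[
\partial_tf\ge c\,e^{-2\beta E}-C_2m^{-1/2}f,
\]
with $C_2$ independent of $m$ and $m_0$. Put
$m(t)=\min\{m_0+ct/2,\ \bar m\}$, where $\bar m=\min\{1,(c/2C_2)^2\}$. Then
$m'\le c/2\le c-C_2m^{1/2}$. Hence, on any initial time interval where
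$f\ge\frac12m(t)e^{-2\beta E}$, comparison at fixed $E$ improves this bound to
\begin{equation}
f(t,E)\ge m(t)\,e^{-2\beta E}. \label{floor}
\end{equation}
The rates are locally bounded, so the weaker bound then persists a little
longer. Thus (\ref{floor}) holds on the whole interval of existence within
$[0,t_1]$.

By (\ref{tail}) and (\ref{floor}), the solution continues past every $t_1$.
The bound in (a) follows from (\ref{rate}) and (\ref{floor}).

\subsection{Approach to equilibrium}

Constants here depend on $f_0$ only through bounds for $\|f_0\|$ and $1/n$.
The plan is that of Toscani and Villani~\cite{TV}, which combines a slowly
growing moment with a weighted entropy inequality. Both ingredients have to be
proved for the screened kernel.

{\em Moments.} For $L\ge2$ let $\psi(0)=0$ and $\psi'=\min(1+E,L)^{s-1}$. Put
$\delta^2\psi(E)=\Delta\psi(E)-\Delta\psi(E-\omega)\ge0$. Since
$x-y=f(E)-f(E+\omega)$, a shift of variable gives
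\begin{equation}
J=N\int_{E_-}^{E_+}\Delta\psi\,f\,dE+N\int_{E_+}^\infty\delta^2\psi\,f\,dE
-\int_{E_-}^\infty\Delta\psi\,y\,dE. \label{J}
\end{equation}
Let $\vartheta=\IM\epsilon_L/\IM\epsilon_T$ and
$N^0=(e^{\beta\omega}-1)^{-1}$. Insert (\ref{N}) in the first term of
(\ref{J}). The lattice part of $N$ is $\vartheta N^0$. By (\ref{iso}), the
electronic part contributes at most
$(1-\vartheta)\Delta\psi(E_+)\int_{E_-}^\infty y\,dE$. For $E\ge E_-$,
convexity gives $\Delta\psi(E_+)\le\Delta\psi(E)+\delta^2\psi(E+\omega)$. This
produces a cancellation of the kind used by Povzner~\cite{POV}:
\begin{equation}
J\le(N+1)\int_{E_+}^\infty\delta^2\psi\,f\,dE
+N^0\int_{E_-}^{E_+}\Delta\psi\,f\,dE
-\vartheta\int_{E_-}^\infty\Delta\psi\,y\,dE. \label{povzner}
\end{equation}
Insert the three terms in (\ref{weak}) and do the energy integral last.

In the first term $\omega\le E$, and
$\delta^2\psi\lesssim\omega^2\psi'(E)/(1+E)$. This follows from
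$\psi''\lesssim\psi'/(1+E)$ if $\omega\le(1+E)/2$, and from
$\delta^2\psi\le\omega\psi'(2E)$ otherwise. By (\ref{second}), the
contribution is $\lesssim\int f\psi'\,dE$.

In the second term, $N^0\Delta\psi\lesssim\psi'(E)/(1+\omega)$, and $\omega$
lies between $|2kq-q^2|$ and $2kq+q^2$. By (\ref{sum1}), the integral of
$A/(1+\omega)$ over this interval is
$\lesssim\min\{2kq+q^2,\ (1+|2kq-q^2|)^{-1}\}$. The integral of this bound
against $dq/q$ is bounded uniformly in $k$. To see this, split at $q=1/k$,
$k$, and $3k$ if $k\ge1$, and at $q=3$ otherwise. The contribution is again
$\lesssim\int f\psi'\,dE$.

In the third term, let $E$ now denote the upper energy and keep only
$1\le\omega\le2$ and $1\le q\le k$, with $E$ large. There
$\vartheta A=\IM\epsilon_L/|\epsilon_T|^2\gtrsim1$. Also
$\int_1^2[1-f(E-\omega)]\,d\omega\ge1/2$, because ${\cal E}$ is bounded. The
contribution is at most $-c\int_{E_3}^\infty f\psi'\ln E\,dE$ for some basic
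$E_3$.

Because of the logarithm, the third contribution dominates the other two above
a fixed energy. Below that energy $f\psi'$ is bounded independently of $L$.
Thus $\frac d{dt}\int\psi f\sqrt E\,dE\le C$ uniformly in $L$. Initially
$\int\psi f_0\sqrt E\,dE\lesssim L^{3/2}$, and $\psi\gtrsim L^{s-1}(1+E)$ for
$E\ge L$. Therefore
\begin{equation}
\int_L^\infty(1+E)f(t,E)\sqrt E\,dE\lesssim L^{1-s}(L^{3/2}+t).
\label{moment}
\end{equation}

{\em Entropy production.} Put $U=e^{\beta E/2}\sqrt f$ and $V=\sqrt{1-f}$.
With $E'=E+\omega$, the square in (\ref{Hthm}) equals
$e^{-\beta E'}[U(E')V(E)-U(E)V(E')]^2$. Choose a constant
$l\ge1+\sup_t{\cal E}$ and let $I_j=[jl,(j+1)l)$. Then
$\int_{I_j}V\,dE\ge1$. Define $z_j=\int_{I_j}U\,dE\big/\int_{I_j}V\,dE$.

For $E\in I_j$ and $E'\in I_{j+1}$ one has $\lambda(E'-E)\gtrsim1$. By
(\ref{largeq}),
\[
\int_{k'-k}^{k'+k}\frac{dq}{q\,|\epsilon_T|^2}\gtrsim
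\chi(E)\equiv\min(1,\sqrt E)\ln(2+E).
\]
For this estimate use $1\le q\le k$ when $E$ is large, and $k'\le q\le k'+k$
otherwise. The Schwarz inequality in $E'$ now gives
\begin{equation}
\sum_{j\ge0}\int_{I_j}\chi\,e^{-\beta E}(U-z_{j+1}V)^2\,dE\lesssim D.
\label{blocks}
\end{equation}
Let $\alpha_j=e^{-\beta jl}\ln(2+j)$. Since
$(z_j-z_{j+1})\int_{I_j}V\,dE=\int_{I_j}(U-z_{j+1}V)\,dE$, equation
(\ref{blocks}) implies $\sum_{j\ge1}\alpha_j(z_{j+1}-z_j)^2\lesssim D$. For
$j\ge i$ one has $\alpha_j/\alpha_i\lesssim e^{-\beta(j-i)l/2}$. Young's
convolution inequality then gives
$\sum_{j\ge1}\alpha_j(z_{j+1}-z_1)^2\lesssim D$. With $z=z_1$, it follows that
\begin{equation}
\int\chi\,\bigl(\sqrt f-ze^{-\beta E/2}\sqrt{1-f}\bigr)^2dE\lesssim D.
\label{poincare}
\end{equation}

Clearly $z\lesssim1$. Since $\int\chi f\,dE\gtrsim1$, equation
(\ref{poincare}) also gives $1\lesssim D+z^2$. If $D\gtrsim1$, then
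$H\le H(0)\lesssim D$, and (\ref{EEP}) below is immediate. Otherwise
$z\gtrsim1$. In that case let $g$ be the Fermi-Dirac function with
$g/(1-g)=z^2e^{-\beta E}$. The ratios $f/g$ and $(1-f)/(1-g)$ are
$\lesssim e^{\beta E}$. The inequality
$r\ln r-r+1\lesssim(1+\ln_+r)(\sqrt r-1)^2$ then gives
\[
R(f|g)\lesssim(1+E)\bigl[(\sqrt f-\sqrt g)^2+(\sqrt{1-f}-\sqrt{1-g})^2\bigr].
\]
The bracket is the squared distance between two unit vectors in the first
quadrant. It is at most twice the squared sine of the angle between them,
and so at most twice the square in (\ref{poincare}). It is also
$\lesssim f+g$.

Use the first bound for $E\le L$, and the second with (\ref{moment}) for
$E>L$. Since $f$ and $f_{eq}$ have the same density,
$\int R(f|g)\sqrt E\,dE=H+\int R(f_{eq}|g)\sqrt E\,dE\ge H$. The result is
\begin{equation}
H\le C_3\frac{L^{3/2}}{\ln L}\,D+CL^{1-s}(L^{3/2}+t),\qquad L\ge2.
\label{EEP}
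\end{equation}

Let $\gamma=(2s-5)/3$. For large $t$ choose $L$ so that
$C_3L^{3/2}/\ln L=t/(\gamma+1)$. Then $L^{3/2}$ is comparable to $t\ln t$, and
(\ref{Hthm}) and (\ref{EEP}) give
\[
t\,\frac{dH}{dt}+(\gamma+1)H\lesssim(t\ln t)^{-\gamma}.
\]
Multiplying by $t^\gamma$ and integrating proves (c).

{\em Sharpness.} For any convex nondecreasing $\psi$ of linear growth, the
first two terms of (\ref{J}) are nonnegative. Hence
$J\ge-\omega\int_{E_+}^\infty\psi'f\,dE$. By (\ref{sum1}),
$\int_0^{2kq}\omega A\,d\omega\lesssim\min(1,k^2q^2)$. Integrating over $q<2k$
gives
\begin{equation}
\int\psi\,\partial_tf\,\sqrt E\,dE\ge-C\int f\psi'\ln(2+E)\,dE. \label{stop}
\end{equation}
This is a stopping-power bound of the Bethe-Lindhard form~\cite{LIN}, valid
here in a nonequilibrium medium.

Fix a large $t$, let $L^{3/2}=C_4\,t\ln t$, and use
$\psi=(E-2L+L\tau/t)_+$ at times $0\le\tau\le t$. The explicit time dependence
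adds $(L/t)\int f\psi'\sqrt E\,dE$ to the derivative of
$\int\psi f\sqrt E\,dE$. Since $\psi'$ vanishes for $E<L$, this outweighs the
right side of (\ref{stop}) when $C_4$ is large. Under the hypothesis of (d),
therefore,
\[
\int(E-L)_+f(t)\sqrt E\,dE\ge\int(E-2L)_+f_0\sqrt E\,dE\ge c''L^{5/2-s}.
\]
Integrating (\ref{fenchel}) over $E>L$ proves (d) for large $t$. Monotonicity
of $H$ extends it to all $t\ge2$. That the initial tail limits the speed of
relaxation was shown for the unscreened classical Boltzmann equation by
Carlen, Carvalho, and Lu~\cite{CCL}.

\subsection{General initial distributions}

For general $f_0$, the regular data
\[
f_0^j=\min\{\max(f_0,e^{-2\beta E}/j),\ 1-1/j\},\qquad j\ge2,
\]
converge to $f_0$ in norm. On $[0,t_1]$ their solutions satisfy
\[
\|f^j\|\lesssim1,\qquad f^j\gtrsim t\,e^{-2\beta E},\qquad
\|\partial_tf^j\|\lesssim t^{-1/2},
\]
uniformly in $j$. A diagonal argument gives a subsequence for which
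$f^j(t)/w$ converges weak-$*$ in $L^\infty$ at every $t$.

By (\ref{K}), the functions $\epsilon_e[f^j(t)]$ then converge pointwise. They
are equicontinuous on compact subsets of $\{q>0\}$, because $K_0$ is bounded
in $L^2$. By (\ref{upper}), the quotient in (\ref{dist}) is uniformly small
outside a large compact subset. Hence $d(f^i(t),f^j(t))\to0$ for every $t$.
Equation (\ref{lip}) gives
\[
\|f^i(t)-f^j(t)\|\le\|f^i_0-f^j_0\|+C\int_0^t\Bigl[\tau^{-1/2}\|f^i-f^j\|
+\min\{\tau^{-1/2},\tau^{-3}d(f^i,f^j)\}\Bigr]d\tau .
\]
The integral of the minimum tends to zero by dominated convergence. By
Gronwall's inequality, $f^j$ converges in norm, uniformly on $[0,t_1]$.

The rates converge for each $t>0$ and are dominated by $Ct^{-1/2}$, so the
limit is a solution. Both $n$ and $H$ are continuous under this convergence.
The constants in (a), (c), and (d) do not depend on $j$, so these statements
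pass to the limit.

Finally, suppose that $f_0\ge me^{-bE}$. Every solution obeys
$f\ge f_0\exp(-\int\sup\Gout dt)$, so it satisfies (\ref{class}) on $[0,t_1]$
with a smaller $m$. Its rates are bounded by (\ref{rate}). Two such solutions
coincide by (\ref{lip}), (\ref{dist}), and Gronwall's inequality. This proves
(b) and completes the proof of the theorem.

\section{Conclusion}

For isotropic carriers, the total dielectric function method of
Ref.~\cite{SAN} needs no restriction to steady states, sharp plasmons,
equilibrium optical phonons, or weak disturbances. The closed equation has
global solutions, and they thermalize with the lattice. An infinite scattering
rate can occur at the initial instant, but collisions remove it at once and it
does not return. A tail $E^{-s}$ relaxes with excess free energy of exact
order $(t\ln t)^{-(2s-5)/3}$, where the logarithm is that of the stopping
power. Data with exponential tails relax faster than any power.

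The theorem concerns the kinetic equation for a parabolic band, and does not
derive that equation from the many-body Hamiltonian. Exchange is omitted. The
proof uses the lattice loss (\ref{loss}) at all frequencies, and its constants
are not uniform as the damping vanishes. Uniqueness is not proved for data
that have no Maxwellian lower bound. Anisotropic distributions, including
those produced by a dc field, are not covered. They can give $\epsilon_T$
zeros in the upper half plane~\cite{PEN}, in which case the rate (\ref{W})
itself ceases to apply. An extension to high-field mobility would therefore
have to establish stability along the evolution.

\end{document}
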